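\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\unsat}{\operatorname{unsat}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Spectral Algorithms for Unique Games without Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kolla's theorem that a nearly satisfiable Unique Game can be solved
almost optimally in time exponential in the number of large eigenvalues of its label-extended
graph. The known proofs find a vector close to a good labeling, decode it, and bound the damage
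done by the decoding errors. We show that this analysis can be dropped. After rescaling the top
eigenvectors, every labeling becomes a point of a low-dimensional unit ball, and the length of
this point bounds the fraction of violated constraints from both sides. It then suffices to find
a long point, which we do by maximizing linear functions taken from a grid. The algorithm is
deterministic, and the proof uses nothing beyond the spectral theorem.
\end{abstract}

\section{Introduction}

An instance of Unique Games consists of a graph $G=(V,E)$ on $n$ vertices, an alphabet $[k]$, and
a permutation $\pi_{uv}$ of $[k]$ for every edge, with $\pi_{vu}=\pi_{uv}^{-1}$. A labeling
$f:V\to[k]$ satisfies the edge $(u,v)$ when $\pi_{uv}(f(u))=f(v)$. The instance is
$(1-\epsilon)$ satisfiable if some labeling violates at most an $\epsilon$ fraction of the edges.

Khot's Unique Games Conjecture \cite{Kho02} says that, over large alphabets, it is {\sf NP}-hard
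to tell such instances from those in which every labeling violates almost all edges. A proof has
recently been announced \cite{Ope26}. On the algorithmic side, Kolla \cite{Kol11} showed that
an instance is easy when its \emph{label-extended} graph has few large eigenvalues. She used this
to handle the integrality gap instance of Khot and Vishnoi \cite{KV05} in quasi-polynomial time,
and her method is an ingredient of the subexponential algorithm of Arora, Barak and Steurer
\cite{ABS10}.

We give a simpler proof of her main theorem, in the following form.

\begin{thm}[Main]
Let $\mathcal U=(G,M,k)$ be a $(1-\epsilon)$ satisfiable Unique Game, where $G$ is $d$-regular
and $M$ is the adjacency matrix of the label-extended graph. Let $\gamma>8\epsilon>0$, and let $W$
be the span of the eigenvectors of $M$ whose eigenvalues exceed $(1-\gamma)d$. A deterministic
algorithm finds, in time $(\gamma/\epsilon)^{O(\dim W)}+\poly(nk)$, a labeling that violates at
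most a $\max\{4\epsilon/\gamma,\,2\epsilon\}$ fraction of the constraints.
\end{thm}

Under the same hypotheses, \cite{Kol11} states the running time
$2^{O(\frac{\gamma}{\epsilon}\dim W)}+\poly(nk)$ and the error
$O(\frac{\epsilon}{\gamma-8\epsilon}+\epsilon)$. Both follow from the bounds above, since
$\log(\gamma/\epsilon)\le\gamma/\epsilon$ and $\epsilon/\gamma\le\epsilon/(\gamma-8\epsilon)$.
Our contribution is the proof: a careful version of the earlier argument also gives bounds of the
order stated here.

\subsection{Comparison to Other Work on Unique Games}

Subspace enumeration is due to Kolla and Tulsiani \cite{KT07} and Kolla \cite{Kol11}. The shortest
earlier treatment that we know is the eigenspace enumeration theorem of \cite{ABS10}, which is
phrased in terms of non-expanding sets. In either version, the argument for Unique Games has four
steps:
\begin{enumerate}
\item The characteristic vector of a good labeling $g$ is close to $W$.
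\item A net of the unit ball of $W$ therefore contains a vector close to that characteristic
vector.
\item Rounding this vector gives a labeling that agrees with $g$ at most vertices.
\item The edges at the remaining vertices are few, so the new labeling is also good.
\end{enumerate}
We keep the net, and we keep Kolla's rule of giving each vertex the label with the largest entry.
In place of step~1 we prove a two-sided inequality, by a computation of the same length. Steps~3
and~4 then disappear, and a one-line completion of the square finishes the proof. We never show
that the output is close to $g$, and we never count mislabeled vertices or the edges that meet
them.

Other algorithms for graphs with few large eigenvalues use heavier tools. Barak, Raghavendra and
Steurer \cite{BRS11} and Guruswami and Sinop \cite{GS11} round semidefinite hierarchies, and
obtain guarantees in terms of the spectrum of $G$ itself. Oveis Gharan and Trevisan \cite{OT13}
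use a weak regularity lemma. Anderson, Hopkins, Rajaraman and Steurer \cite{AHRS25} solve a
semidefinite program for each point of a net, which lets them treat instances that are far from
satisfiable.

The search that we use comes from work on maximizing positive semidefinite quadratic forms of low
rank. Allemand, Fukuda, Liebling and Steiner \cite{AFLS01} solved this problem exactly over the
Boolean cube. Solving one linear problem for each direction in a net is the method of
\cite{APD14,AKD15} for constrained principal component analysis, and Claim~\ref{cl:square} below
is the standard convexity argument for it. Subtracting a multiple of the identity to lower the
rank appears in \cite{APK11}, and low-rank methods are applied to cut problems in \cite{SLS26}.
The step that we have not found in the literature is Claim~\ref{cl:length}, which reduces Kolla's
theorem to such a maximization problem.

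\subsection{Overview of Our Techniques: Finding a Long Vector}

The characteristic vector of a good labeling has a long projection onto $W$. The converse is too
weak to be useful. The length of the projection treats all eigenvalues in $W$ alike, so even a
projection of full length only certifies that less than a $\gamma$ fraction of the constraints is
violated. The earlier proofs get around this by staying close to one particular good labeling.

We change the projection instead. Each eigenvector is given a weight that falls from $1$ to $0$
as its eigenvalue falls from $d$ to $(1-\gamma)d$. With these weights the converse holds:
\emph{every} labeling with a long image is good. It remains to find a long image. The labeling
that reaches furthest in a given direction can be chosen one vertex at a time, and in dimension
$\dim W$ there are few directions to try.

\subsection{Organization of the Paper}
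Section~\ref{sec:prelim} fixes notation. Subsection~\ref{sec:proof} proves the main theorem, and
Subsection~\ref{sec:nonreg} extends it to non-regular graphs.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Label-Extended Graph}

Edges may carry weights $A_{uv}=A_{vu}\ge0$, and fractions of constraints are measured by weight.
Until Subsection~\ref{sec:nonreg} the graph is $d$-regular, that is, $\sum_v A_{uv}=d$ for all $u$.
We write $\unsat(f)$ for the fraction of constraints violated by the labeling $f$.

The label-extended graph has vertex set $V\times[k]$. Its adjacency matrix $M$ has entry $A_{uv}$
in position $((u,i),(v,i'))$ if $\pi_{uv}(i)=i'$, and entry $0$ otherwise. (Parallel edges are
handled by adding their contributions.) The \emph{characteristic vector} of $f$ is the unit vector
$y^f\in\R^{V\times[k]}$ that equals $1/\sqrt n$ at the pairs $(u,f(u))$ and $0$ elsewhere. Let
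$L=I-M/d$.

\begin{observation}\label{obs:form}
Every labeling $f$ satisfies $\unsat(f)=(y^f)^TLy^f$.
\end{observation}

Indeed, $n\,(y^f)^TMy^f$ is the total weight of the ordered pairs $(u,v)$ that $f$ satisfies, and
the total weight of all ordered pairs is $nd$.

\subsection{Spectra of Graphs}

The matrix $M/d$ is symmetric and stochastic. Hence $L$ has an orthonormal eigenbasis
$w_1,\dots,w_{nk}$ with eigenvalues
\[
0=\mu_1\le\mu_2\le\dots\le\mu_{nk}\le2 .
\]
Let $r\ge1$ be the number of indices $j$ with $\mu_j<\gamma$. Then $W$ is the span of
$w_1,\dots,w_r$, and $r=\dim W$.

\subsection{Additional Notation}

We write $\norm{\cdot}$ for the Euclidean norm and put $c=\max\{2,\gamma\}$. Thus $c=2$ unless $W$
is the whole space. As in \cite{Kol11}, we compute with real numbers and charge $\poly(nk)$ time
for finding the $w_j$ and $\mu_j$.

\section{Finding Solutions by Spectral Methods}\label{sec:main}

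In the notation of Section~\ref{sec:prelim}, the main theorem reads as follows.

\begin{theorem}[Main]\label{thm:main}
Let $\gamma>8\epsilon>0$, and suppose that some labeling $g$ has $\unsat(g)\le\epsilon$. A
deterministic algorithm finds, in time $(\gamma/\epsilon)^{O(r)}+\poly(nk)$, a labeling $f$ with
$\unsat(f)\le 2c\epsilon/\gamma=\max\{4\epsilon/\gamma,\,2\epsilon\}$.
\end{theorem}

\begin{remark}
The time bound holds whether or not $g$ exists. An output with $\unsat(f)>2c\epsilon/\gamma$
therefore proves that the instance is not $(1-\epsilon)$ satisfiable.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\textbf{Proof Overview.}
Map each labeling $f$ to the point $\Phi(f)\in\R^r$ with coordinates
\[
\Phi(f)_j=\sqrt{1-\mu_j/\gamma}\;\ip{w_j}{y^f},\qquad j=1,\dots,r .
\]
We show that $f$ is good when $\Phi(f)$ is long, and that the following algorithm finds a labeling
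whose image is nearly as long as $\Phi(g)$. The set $\mathcal S\subseteq\R^r$ is a grid, specified
in Subsection~\ref{sec:grid}.

\medskip
\noindent{\large$\texttt{Best-Direction}_{\mathcal S}(\mathcal U)$}
\begin{itemize}
\item For each $x\in\mathcal S$, compute $h_x=\sum_{j\le r}x_j\sqrt{1-\mu_j/\gamma}\;w_j$, and let
$f_x(u)$ be a label $i$ that maximizes $h_x(u,i)$. Ties are broken arbitrarily.
\item Return a labeling $f_x$ with the smallest value of $\unsat(f_x)$.
\end{itemize}

\subsubsection{Lengths and Labelings}

\begin{claim}[Length]\label{cl:length}
For every labeling $f$,
\[
\frac{\unsat(f)}{c}\;\le\;1-\norm{\Phi(f)}^2\;\le\;\frac{\unsat(f)}{\gamma}.
\]
In particular, $\norm{\Phi(f)}\le1$.
\end{claim}

\begin{proof}
The numbers $p_j=\ip{w_j}{y^f}^2$, for $1\le j\le nk$, sum to $1$. By
Observation~\ref{obs:form} and the definition of $\Phi$,
\[
\unsat(f)=\sum_j\mu_j\,p_j,\qquad\qquad
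1-\norm{\Phi(f)}^2=\sum_j\min\{1,\mu_j/\gamma\}\,p_j .
\]
Compare term by term, using $\mu/c\le\min\{1,\mu/\gamma\}\le\mu/\gamma$ for $0\le\mu\le2$.
\end{proof}

\begin{claim}\label{cl:square}
For every $x\in\R^r$ and every labeling $g$, we have
$\norm{\Phi(f_x)}^2\ge\norm{\Phi(g)}^2-\norm{x-\Phi(g)}^2$.
\end{claim}

\begin{proof}
Since $\ip{x}{\Phi(f)}=\frac1{\sqrt n}\sum_u h_x(u,f(u))$, the labeling $f_x$ maximizes
$\ip{x}{\Phi(f)}$ over all $f$. So
\[
\norm{\Phi(f_x)}^2\;\ge\;2\ip{x}{\Phi(f_x)}-\norm{x}^2\;\ge\;2\ip{x}{\Phi(g)}-\norm{x}^2
\;=\;\norm{\Phi(g)}^2-\norm{x-\Phi(g)}^2.\qedhere
\]
\end{proof}

\subsubsection{Enumeration: The Set $\mathcal S$ of Directions}\label{sec:grid}

Let $s=\lceil\sqrt{\gamma/\epsilon}\,\rceil$, and take the standard grid
\[
\mathcal S=\Big\{\frac{a}{s\sqrt r}\;:\;a\in\mathbb Z^r,\ \ |a_1|+\dots+|a_r|\le rs\Big\}.
\]
Round each coordinate of $\Phi(g)$ toward zero to a multiple of $1/(s\sqrt r)$, and call the
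result $x$. Then $\sum_j|x_j|\le\sqrt r\,\norm{\Phi(g)}\le\sqrt r$, so $x\in\mathcal S$. Also
$\norm{x-\Phi(g)}^2\le1/s^2\le\epsilon/\gamma$. Claims~\ref{cl:length} and~\ref{cl:square} now give
\[
\frac{\unsat(f_x)}{c}\;\le\;1-\norm{\Phi(f_x)}^2
\;\le\;1-\norm{\Phi(g)}^2+\norm{x-\Phi(g)}^2
\;\le\;\frac{\epsilon}{\gamma}+\frac{\epsilon}{\gamma},
\]
and the labeling returned is at least as good as $f_x$.

To list $\mathcal S$, run through the $r$-element subsets $\{t_1<\dots<t_r\}$ of $[rs+r]$ and all
choices of signs, and set $a_j=\pm(t_j-t_{j-1}-1)$, where $t_0=0$. Since $\gamma/\epsilon>8$, the
length of this list is
\[
N=2^r\binom{rs+r}{r}\le\big(2e(s+1)\big)^r\le(\gamma/\epsilon)^{2r}.
\]
Each point takes $\poly(nk)$ time, so the total is $N\cdot\poly(nk)\le N^2+\poly(nk)^2$. This
proves Theorem~\ref{thm:main}.\qed

\subsection{Generalizing to Non-Regular Graphs}\label{sec:nonreg}

Let $G$ have arbitrary positive degrees $d_u=\sum_vA_{uv}$, and let $D$ be the diagonal matrix
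with entry $d_u$ at each pair $(u,i)$. We work with the normalized Laplacian
$L=I-D^{-1/2}MD^{-1/2}$. (The extension in \cite{Kol11} is stated for $D-M$, and is a different
statement.)

\begin{theorem}
Theorem~\ref{thm:main} holds for $G$, with $r$ the number of eigenvalues of this matrix $L$ that
are smaller than $\gamma$.
\end{theorem}

\begin{proof}
Let $m=\sum_ud_u$, and redefine $y^f$ to equal $\sqrt{d_u/m}$ at $(u,f(u))$ and $0$ elsewhere. This
is a unit vector, and $m\,(y^f)^TD^{-1/2}MD^{-1/2}y^f$ is the weight of the ordered pairs that $f$
satisfies. So Observation~\ref{obs:form} still holds. The matrix $I-L$ is similar to the
stochastic matrix $D^{-1}M$, so again $\mu_1=0$ and $\mu_{nk}\le2$. Finally,
$\ip{x}{\Phi(f)}=\sum_u\sqrt{d_u/m}\;h_x(u,f(u))$ is still maximized by $f_x$.
Subsection~\ref{sec:proof} uses nothing else about the graph.
\end{proof}

\end{document}
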